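# Elementary proofs of the Cirio–Landi–Szabo theorems on noncommutative toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed subschemes of a noncommutative toric variety correspond bijectively to sheaves of two-sided ideals. We prove this for every fan and every deformation parameter by elementary module theory, without quotient categories. The key step is a short argument with a simple sheaf and an element having the fewest monomials. We also derive the other two theorems of Cirio, Landi and Szabo, on Grassmannians and on the quantum determinant, from one formula.

## 1. Statement and previous work

Cirio, Landi and Szabo [CLS] prove three theorems, numbered 2.19, 4.10 and 6.21 in the June 2013 version. Theorem 4.10 is the only one about arbitrary toric varieties, and we take it as the main theorem. The other two are proved in §4.

### The main theorem

Fix a skew-symmetric complex $n\times n$ matrix $\theta$, and put
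$$c(u,v)=\exp\bigl(\tfrac{\mathrm i}{2}\,u^{\mathsf T}\theta v\bigr)\qquad(u,v\in\mathbb Z^n).$$
The quantum torus has a basis of monomials $t^u$ with $t^ut^v=c(u,v)\,t^{u+v}$. Hence $t^ut^v=c(u,v)^2\,t^vt^u$.

Let $\Sigma$ be a fan in $\mathbb R^n$, finite by definition. For $\sigma\in\Sigma$, let $A_\sigma=\mathbb C_\theta[\sigma]$ be the span of the $t^u$ with $u\in\sigma^\vee\cap\mathbb Z^n$. If $\tau$ is a face of $\sigma$, written $\tau\le\sigma$, then $A_\sigma\subseteq A_\tau$. These algebras are the charts of the noncommutative toric variety $X_\theta$.

All modules are right modules, and all sheaves are quasi-coherent. Thus a **sheaf** $M$ is a family of $A_\sigma$-modules $M_\sigma$ with compatible restriction maps inducing isomorphisms
$$M_\sigma\otimes_{A_\sigma}A_\tau\cong M_\tau\qquad(\tau\le\sigma).$$
The structure sheaf is $\mathcal O=(A_\sigma)$.

An **ideal sheaf** is a family of two-sided ideals $I_\sigma\subseteq A_\sigma$ with $I_\sigma A_\tau=I_\tau$ for $\tau\le\sigma$. This is equivalent to the overlap condition $I_\sigma A_{\sigma\cap\sigma'}=I_{\sigma'}A_{\sigma\cap\sigma'}$ of [CLS]. For every sheaf $M$, the modules $M_\sigma I_\sigma$ then form a subsheaf $MI$.

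A **closed subscheme** is a full subcategory $Y$ of the category of sheaves that is closed under subobjects and whose inclusion $i_*$ has a left adjoint $i^*$ and a right adjoint.

Closure under subobjects is part of the standard definition [Sm, K]. The wording of [CLS, Definition 4.8] omits it, but the proof there assumes it, in the equivalent form that $M\to i_*i^*M$ is always surjective. Without it the theorem is false (Example 1 in §5).

**Theorem A** ([CLS, Theorem 4.10]). *For every $\Sigma$ and $\theta$, the map*
$$I\longmapsto Y_I=\{M: MI=0\}$$
*is an inclusion-reversing bijection from ideal sheaves to closed subschemes of $X_\theta$.*

### Previous work

Rosenberg proved the analogous theorem for modules over a single ring [Ros]. In commutative geometry it is due to Smith for noetherian schemes with an ample line bundle [Sm], to Gabber for separated schemes [Br], and to Kanda for locally noetherian schemes [K].

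Gabber's proof is short. It writes the direct image of $M$ from an affine open set as a quotient of a sum of copies of $M$, using multiplication by functions. This does not carry over to $X_\theta$, where multiplication by a function need not be a module map.

For $X_\theta$, the only proof I know is that of [CLS]. It follows a preprint of Ingalls [In], which I know only through [CLS]. It identifies each chart with a quotient category by [In, Proposition 4.3], descends the functor $i_*i^*$ to that quotient, and obtains an ideal from [In, Proposition 4.5].

That argument occupies one paragraph, but besides citing these two results it leaves two points open. The descent does not follow from the formal properties invoked (Example 2 in §5; see [Rog] for the general difficulty). Also, the two constructions are not checked to be mutually inverse.

### What is new

The proof below uses no quotient categories, no descent of functors, and no result of [CLS] or [In]. Beyond basic module theory and adjoint functors, it needs only the two textbook facts at the start of §2. It covers both points just mentioned.

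The use of direct images follows Gabber, and Step 2 adapts Rosenberg's affine argument. The new ingredient is Step 4, which replaces descent. It borrows the choice of an element with the fewest monomials from the classical proof that a generic quantum torus is simple.

In §4, the long coproduct calculation proving [CLS, Theorem 6.21] is replaced by the observation that diagonal matrices commute.

## 2. Preliminaries

We use two standard facts.

**(F1)** Each $A_\sigma$ is noetherian. By Gordan's lemma it is generated by finitely many monomials. These commute up to nonzero scalars, so the Hilbert basis theorem for skew polynomial rings applies [GW, Chapter 1].

**(F2)** The faces of $\sigma$ are the cones $\tau=\sigma\cap w^\perp$ with $w\in\sigma^\vee\cap\mathbb Z^n$, and
$$\tau^\vee\cap\mathbb Z^n=(\sigma^\vee\cap\mathbb Z^n)-\mathbb Z_{\ge0}\,w$$
[F, §1.2]. Thus, with $x=t^w$, we have $xA_\sigma=A_\sigma x$ and $A_\tau=\bigcup_k A_\sigma x^{-k}$.

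By (F2), $M_\tau$ is the localization $M_\sigma[x^{-1}]$. Localization is exact, so kernels, cokernels and direct sums of sheaves are computed chart by chart.

**Closed subschemes.** A full subcategory $Y$ is a closed subscheme exactly when it has the following two properties.

**(C1)** $Y$ is closed under subobjects, quotients and direct sums.

**(C2)** Every sheaf $M$ has a smallest subsheaf $W$ with $M/W\in Y$.

Indeed, a right adjoint makes $Y$ closed under colimits, and $W$ is the kernel of $M\to i_*i^*M$. Conversely, given (C1) and (C2), the two adjoints send $M$ to $M/W$ and to the sum of its subsheaves lying in $Y$. Note that every map from $M$ to an object of $Y$ kills $W$.

**Direct images.** For an $A_\sigma$-module $N$, put
$$(j_\sigma N)_\rho=N\otimes_{A_\sigma}A_{\sigma\cap\rho}.$$
This is a sheaf: passing from $\rho$ to $\rho\cap w^\perp$ inverts $t^w$ in both $A_\rho$ and $A_{\sigma\cap\rho}$. The functor $j_\sigma$ is exact, preserves direct sums, and satisfies $(j_\sigma N)_\sigma=N$.

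A map $M_\sigma\to N$ extends uniquely to a map $M\to j_\sigma N$, with components $M_\rho\to M_{\sigma\cap\rho}\to N\otimes_{A_\sigma}A_{\sigma\cap\rho}$. Thus
$$\operatorname{Hom}(M,j_\sigma N)=\operatorname{Hom}_{A_\sigma}(M_\sigma,N).\tag{1}$$

For a submodule $N\subseteq M_\sigma$, let $M\langle N\rangle$ be the preimage of $j_\sigma N$ under $M\to j_\sigma M_\sigma$. It is a subsheaf of $M$ whose $\sigma$-component is $N$.

**Lemma.**

(a) *Every $m\in M_\sigma$ lies in a noetherian subsheaf of $M$.*

(b) *If $S$ is a simple sheaf and $S_\sigma\ne0$, then $S\cong j_\sigma S_\sigma$.*

*Proof.* (a) For each $\rho$, clear denominators to find $m_\rho\in M_\rho$ such that the restriction of $m$ to $\sigma\cap\rho$ lies in $m_\rho A_{\sigma\cap\rho}$. The finite intersection $\bigcap_\rho M\langle m_\rho A_\rho\rangle$ contains $m$. Its $\rho$-component lies in $m_\rho A_\rho$, so this subsheaf is noetherian by (F1).

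(b) Fix $\rho$ and write $A_{\sigma\cap\rho}=A_\rho[x^{-1}]$. The submodule $S_\rho x$ is a component of a subsheaf of $S$, so it is $0$ or $S_\rho$. In either case $S_\rho\to S_\rho[x^{-1}]=(j_\sigma S_\sigma)_\rho$ is surjective. Hence $S\to j_\sigma S_\sigma$ is surjective. It is nonzero and $S$ is simple, so it is an isomorphism. ∎

## 3. Proof of Theorem A

**Step 1. $Y_I$ is a closed subscheme and determines $I$.**

Property (C1) is clear, and (C2) holds with $W=MI$. Since $\mathcal O/I\in Y_J$ exactly when $J\subseteq I$, we have $Y_I\subseteq Y_J$ exactly when $J\subseteq I$.

Now fix a closed subscheme $Y$. We construct $I$ with $Y=Y_I$.

**Step 2. For each $\sigma$ there is a two-sided ideal $I_\sigma$ such that, for all $A_\sigma$-modules $N$,**
$$j_\sigma N\in Y\iff NI_\sigma=0.\tag{2}$$

Let $W\subseteq j_\sigma A_\sigma$ be given by (C2), and put $I_\sigma=W_\sigma$. Every endomorphism of $j_\sigma A_\sigma$ preserves $W$. This applies to left multiplication by elements of $A_\sigma$, so $I_\sigma$ is two-sided.

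Each $m\in N$ gives a map $j_\sigma A_\sigma\to j_\sigma N$, and these maps are jointly surjective. By (C1) and (C2), $j_\sigma N\in Y$ exactly when they all kill $W$. By (1), this says that $mI_\sigma=0$ for all $m\in N$.

**Step 3. $I=(I_\sigma)$ is an ideal sheaf, and $Y_I\subseteq Y$.**

Let $\tau\le\sigma$, with $A_\tau=A_\sigma[x^{-1}]$. For an $A_\tau$-module $N$, (1) gives $j_\tau N\cong j_\sigma N$. By (2), $I_\tau$ and $I_\sigma$ therefore kill the same $A_\tau$-modules, so $I_\tau=A_\tau I_\sigma A_\tau$.

The right ideal $J=I_\sigma A_\tau$ satisfies $A_\sigma J\subseteq J$. The chain $J\subseteq x^{-1}J\subseteq x^{-2}J\subseteq\cdots$ stops by (F1), so $x^{-1}J=J$. Thus $J$ is two-sided, and $I_\sigma A_\tau=I_\tau$.

If $MI=0$, then $M$ embeds in $\bigoplus_\sigma j_\sigma M_\sigma$, which lies in $Y$ by (2). Hence $M\in Y$.

**Step 4. $Y\subseteq Y_I$.**

Suppose that $M\in Y$ and $MI\neq0$. By part (a) of the Lemma we may take $M$ noetherian. After dividing by a maximal proper subsheaf of $MI$, we may assume that $S=MI$ is simple. Fix $\sigma$ with $S_\sigma\ne0$, and make two choices.

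- Among the submodules $N\subseteq M_\sigma$ with $NI_\sigma\ne0$, choose one whose annihilator is maximal. This is possible by (F1).
- Among the elements $a\in I_\sigma$ with $Na\ne0$, choose one with the fewest monomials.

Let $t^v$ occur in $a$, and put $\lambda(u)=c(u,v)^2$. For each monomial $t^u\in A_\sigma$, the element $t^ua-\lambda(u)\,at^u$ lies in $I_\sigma$. It has fewer monomials than $a$, because the term coming from $t^v$ cancels. It therefore kills $N$:
$$(mt^u)a=\lambda(u)\,(ma)t^u\qquad(m\in N).\tag{3}$$

The rule $t^u\mapsto\lambda(u)t^u$ defines compatible automorphisms of all the chart algebras. Twisting the module structures of $S$ by them gives a sheaf $S'$. It has the same subsheaves as $S$, so it is simple. Since $Na\subseteq S_\sigma$, equation (3) says that
$$f:N\to S'_\sigma,\qquad m\mapsto ma,$$
is a nonzero module map.

Its kernel $N'$ is killed by $a$ and by the annihilator of $N$. Maximality gives $N'I_\sigma=0$, so $j_\sigma N'\in Y$ by (2). Applying $j_\sigma$ and part (b) of the Lemma gives an exact sequence
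$$0\to j_\sigma N'\to j_\sigma N\to S'.$$

The composite $M\langle N\rangle\to j_\sigma N\to S'$ has $\sigma$-component $f\ne0$. It is surjective because $S'$ is simple. Consequently
$$j_\sigma N'\oplus M\langle N\rangle\to j_\sigma N$$
is surjective. Both summands lie in $Y$, so $j_\sigma N\in Y$. Now (2) gives $NI_\sigma=0$, a contradiction. ∎

## 4. The Grassmannian and determinant theorems

This section is independent of §§2–3. Twisting by a grading is a standard device; see Artin, Schelter and Tate [AST]. Brain and Majid [BM] describe twisted flag varieties by projection matrices. Combining these viewpoints removes the calculations in [CLS].

Let $\mathcal F=\mathbb C[\mathrm{GL}_n]$, with generic matrix $g=(g_{ij})$. Let $T$ be the diagonal torus, and put $q_{ij}=c(e_i,e_j)$. The algebra $\mathcal F_n^\theta$ of [CLS] is $\mathcal F$ with the product
$$f\times h=F(f_{(1)}\otimes h_{(1)})\;f_{(2)}h_{(2)}\;F^{-1}(f_{(3)}\otimes h_{(3)}).$$
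Here $F^{\pm1}$ applies $\exp\bigl(\mp\frac{\mathrm i}{2}\sum\theta^{ab}H_a\otimes H_b\bigr)$ and evaluates at the identity, where the $H_a$ are the standard generators of the Lie algebra of $T$. So $F^{\pm1}$ depends only on the restrictions of its arguments to $T$. On characters, $F^{\pm1}(t^\alpha\otimes t^\beta)=c(\alpha,\beta)^{\mp1}$.

Say that $f$ has **bidegree** $(\alpha,\beta)$ if $f(sgt)=s^\alpha f(g)\,t^\beta$ for all $s,t\in T$. The tensor $f_{(1)}\otimes f_{(2)}\otimes f_{(3)}$ is the function $(s,g,t)\mapsto f(sgt)$. Hence, for $f$ and $h$ of bidegrees $(\alpha,\beta)$ and $(\alpha',\beta')$,
$$f\times h=\kappa\,fh=\kappa^2\,h\times f,\qquad \kappa=\frac{c(\beta,\beta')}{c(\alpha,\alpha')}.\tag{4}$$

Let $E$ be the diagonal matrix with $d$ ones followed by $n-d$ zeros. The generators in [CLS, §6.4] are the entries of the ordinary matrix products
$$\eta=g^{-1}Eg,\qquad \eta^\perp=g^{-1}(1-E)g.$$

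**Theorem B** ([CLS, Theorem 6.21]). *For every $\theta$ and all $\xi,\zeta\in\{\eta,\eta^\perp\}$,*
$$\xi_{ij}\times\zeta_{kl}=(q_{ik}\,q_{li}\,q_{kj}\,q_{jl})^2\;\zeta_{kl}\times\xi_{ij}.$$

*Proof.* Diagonal matrices commute with $E$, so $\xi(sgt)=t^{-1}\xi(g)\,t$. Thus $\xi_{ij}$ has bidegree $(0,e_j-e_i)$, and likewise $\zeta_{kl}$ has bidegree $(0,e_l-e_k)$. Apply (4) with $\kappa=c(e_j-e_i,\,e_l-e_k)=q_{ik}q_{li}q_{kj}q_{jl}$. ∎

The block-diagonal form of $\theta$ assumed in [CLS] is not needed.

For completeness, these elements do generate the algebra of coinvariants. Twisting leaves the coproduct unchanged, so the coinvariants are the functions invariant under left multiplication by $L=\mathrm{GL}_d\times\mathrm{GL}_{n-d}$, the centralizer of $E$. In characteristic zero an orbit is isomorphic to the quotient by the stabilizer [Bo, §6.7]. So $\eta$ identifies $L\backslash\mathrm{GL}_n$ with the closed variety of idempotent matrices of trace $d$. The $\eta_{ij}$ therefore generate the coinvariants under the ordinary product, and by (4) also under $\times$.

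Finally, the quantum determinant of [CLS] is
$$\det\nolimits_\theta=\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\Bigl(\prod_{j<k}q_{jk}\,q_{\pi(k)\pi(j)}\Bigr)\,g_{1\pi(1)}\times\cdots\times g_{n\pi(n)}.$$

**Theorem C** ([CLS, Theorem 2.19]). *The element $\det_\theta$ is a $T$-eigenvector, and $\det_\theta\times\mathcal F=\mathcal F\times\det_\theta$.*

*Proof.* The entry $g_{ij}$ has bidegree $(e_i,e_j)$. The scalars from (4) cancel the displayed $q$-factors, so $\det_\theta$ is the ordinary determinant. It has bidegree $(\sum e_i,\sum e_i)$ and is therefore a $T$-eigenvector. By (4) it commutes up to a nonzero scalar with every element having a bidegree, and such elements span $\mathcal F$. ∎

## 5. Two examples

These examples justify the comments in §1. They are not used in the proofs.

**Example 1: closure under subobjects is necessary.** Take $n=2$, $\Sigma=\{0\}$, and $q_{12}$ not a root of unity. The quantum torus $A$ is a simple noetherian domain [GW, Chapter 1], so there are exactly two ideal sheaves. Let $D\ne A$ be its division ring of fractions. The $D$-modules form a full subcategory of the $A$-modules, and the inclusion has adjoints $-\otimes_AD$ and $\operatorname{Hom}_A(D,-)$. Together with the zero subcategory and the whole category, this gives three subcategories with both adjoints.

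**Example 2: descent is not formal.** The proof in [CLS] infers that $i_*i^*$ acts on a quotient category because it preserves the objects killed by the quotient functor. Consider the category of linear maps $V_1\to V_2$, with the exact quotient functor taking an object to $V_2$. The zero maps form a closed subcategory, for which $i_*i^*$ replaces $V_2$ by the cokernel. This preserves the condition $V_2=0$.

The inclusion of $(0\to\mathbb C)$ in $(\mathbb C\xrightarrow{1}\mathbb C)$ becomes an isomorphism in the quotient. After applying $i_*i^*$, however, the second components are $\mathbb C$ and $0$. So $i_*i^*$ does not descend, and an argument specific to $X_\theta$, such as Step 4, is needed.
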